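\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\xm}{\langle x_{\min}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{Exact finite-size exponents of residual stresses and avalanches in a mean-field amorphous solid with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a slowly sheared amorphous solid, the distribution of residual stresses leaves its pseudogap form $P(x)\sim x^\theta$ at small $x$. Korchinski, Ruscher and Rottler argued from simulations that this happens at the stress drop of the largest avalanches. They proposed the laws $\alpha=d-\theta(d-d_f)$ for the weakest site and $\tau=2-\theta(d-d_f)/d_f$ for the avalanche sizes. Here we derive the exponents, with proof, in the steady state of an interacting mean-field model of $N$ sites with mechanical noise of L\'evy index $1<\mu<2$. Up to factors $N^{o(1)}$, we find $P(x)=(x+N^{-1/2})^{\mu/2}$, a mean avalanche size $N^{\mu/4}$ and a cutoff $N^{1/2}$. The first law is therefore exact in this model, with $d_f=d/2$, and the extreme value law $\alpha=d/(1+\theta)$ is false. The second law gives the moments of the size distribution but not its slope. The distribution has exponent $3/2$ up to a new scale $N^{1-\mu/2}$, and its cumulative tail is flat, in the sense of exponents, from there to the cutoff.
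\end{abstract}

\maketitle

\section{Introduction}

An amorphous solid that is sheared slowly at low temperature flows in bursts. Stress builds up until one region undergoes a shear transformation (ST), whose long-ranged stress field may set off others. The size $S$ of these avalanches is usually described by a power law $S^{-\tau}$ with a cutoff $S_c\sim L^{d_f}$, where $L$ is the linear size of the $d$-dimensional sample. The load between two avalanches is the smallest of the local residual stresses $x$, and its mean scales as $\xm\sim L^{-\alpha}$. Independent draws from a pseudogap $P(x)\sim x^\theta$ would give $\alpha=d/(1+\theta)$ \cite{KLP,LLRW}.

Simulations show, however, that $P(x)$ bends away from the pseudogap at a scale $x_c\sim L^{-c}$ and ends in a plateau of height $L^{-p}$ \cite{Tyukodi,FJ19,RR}. The plateau has been attributed to the smallest stress kicks \cite{RR,PS}. Ferrero and Jagla treated whole avalanches as independent kicks and obtained $\alpha=2d/3$ \cite{FJ21}. Korchinski, Ruscher and Rottler (KRR) instead identified $x_c$ with the stress drop of the largest avalanches \cite{KRR}, which leads to
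\begin{equation}
c=d-d_f,\qquad p=c\theta,\qquad \alpha=d-\theta(d-d_f),\qquad \tau=2-\frac{\theta(d-d_f)}{d_f}.
\label{krr}
\end{equation}
These proposals rest on numerical data and scaling arguments, and Eq.~(\ref{krr}) takes $d_f$ as an input. On the analytical side, Lin and Wyart \cite{LW}, building on Lema\^itre and Caroli \cite{LC}, found $\theta=\mu/2$ in an infinite mean-field system with L\'evy noise of index $1<\mu<2$. This range of $\mu$ has been proposed as an effective description of the noise from extended events \cite{FJ19,FJ21,KRR}. Avalanches in finite mean-field systems have been analyzed mainly for Gaussian noise, through a mapping to a first-passage problem \cite{Jagla,PS}.

In this work we determine all the exponents of Eq.~(\ref{krr}) for a finite mean-field system with $1<\mu<2$. We assume no scaling form, and no independence between sites or between avalanches. The first three relations turn out to be exact, and the dynamics fixes $d_f=d/2$. The fourth has to be reinterpreted, because the avalanche sizes do not follow a single power law. We also show that the smallest kick and the largest avalanche set the plateau in two different ensembles.

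\section{Elastoplastic model}

Each of $N=L^d$ sites carries a residual stress $x_i>0$. A counter $U$ records the STs whose stress has not yet been redistributed. One step consists of three operations.
\begin{enumerate}
\item One ST is redistributed. The counter decreases by one, and $x_i\to x_i+\xi_i$ with independent kicks of density
\begin{equation}
w(\xi)=\frac{A}{N}\,|\xi|^{-1-\mu},\qquad a\le|\xi|\le b .
\end{equation}
\item As long as a site has $x_i\le0$, it yields: $x_i$ increases by an independent exponential variable of mean one, and $U$ increases by one.
\item If now $U=0$, the avalanche is over. All sites are loaded by $x_{\min}=\min_i x_i$ and the weakest one yields, so that $U=1$.
\end{enumerate}
The parameters $A,b>0$ and $1<\mu<2$ are fixed, and normalization makes $a$ of order $N^{-1/\mu}$. The kicks and the extremal dynamics follow Ref.~\cite{LW}. The single threshold and the exponential stress drops follow Ref.~\cite{Jagla}. We start from $U=1$ and independent unit exponential $x_i$, and take the long-time limit at fixed $N$.

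The size $S$ of an avalanche is its number of steps. Steady-state averages over avalanches are written $\langle\cdot\rangle$ and $\Prob$, and averages over steps are written $\E$ and $\Pr$. As in Ref.~\cite{KRR}, $P(x)$ is the density of $x_i$ at the end of an avalanche. We write $P_{\rm step}(x)$ for the density at the end of an arbitrary step, and set
\begin{equation}
\theta=\mu/2,\qquad h=N^{-1/2},\qquad S_*=N^{1-\mu/2}.
\end{equation}
Constants $C$ do not depend on $N$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to such constants. A quantity is \emph{negligible} if it vanishes faster than every power of $N$.

\begin{theorem}
Fix $\epsilon>0$. The following hold in the steady state as $N\to\infty$.

(i) $P(x)=(x+h)^{\theta}N^{o(1)}$ uniformly on $0\le x\le1$, and $P(x)\asymp x^\theta$ on $N^\epsilon h\le x\le1$.

(ii) $P_{\rm step}(x)\asymp(x+a)^\theta$ on $0\le x\le 1$.

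(iii) $N\xm=\langle S\rangle=N^{\mu/4+o(1)}$ and $S_c\equiv\langle S^2\rangle/\langle S\rangle=N^{1/2+o(1)}$.

(iv) $\Prob(S\ge N^{1/2+\epsilon})$ is negligible, and
\begin{align}
\Prob(S\ge s)&\asymp s^{-1/2}, && 1\le s\le N^{-\epsilon}S_*,\label{small}\\
\Prob(S\ge s)&=S_*^{-1/2}N^{o(1)}, && S_*\le s\le N^{1/2-\epsilon}.\label{flat}
\end{align}
\end{theorem}

An event holds with overwhelming probability (w.o.p.) if its complement has negligible probability. Borrowing a notation from random matrix theory \cite{EKY}, we write $X\prec Y$ if $X\le N^\epsilon Y$ w.o.p.\ for every $\epsilon>0$, and $X=O_\prec(Y)$ if $|X|\prec Y$. By stationarity and a union bound, such estimates hold simultaneously for all sites and polynomially many steps. They can therefore be applied at random times.

\section{Distribution of residual stresses}

\subsection{Residual stresses as reflected walks}

Let $\delta_n$ be the load applied in step $n$ and $\Lambda_n$ the accumulated load. A step with $\delta_n>0$ is a \emph{loading step}. The \emph{age} at step $n$ is the number of steps since the last loading step. With $u^\pm=\max(\pm u,0)$, define
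\begin{equation}
r_i(n)=[r_i(n-1)+\xi_i(n)-\delta_n]^+,
\label{lindley}
\end{equation}
starting from $r_i=0$. This is the distance between the stress that site $i$ has received so far and the running maximum of that stress.

The values of the received stress at which a site yields form a unit Poisson process. The part of this process beyond the running maximum has not affected the dynamics. Hence $x_i=r_i+e_i$, where, given the history of $(r,U)$, the $e_i$ are independent unit exponentials. Between steps $k$ and $n$ the running maxima advance in total by
\[
I(k,n)=\sum_{k<j\le n}\sum_i[r_i(j-1)+\xi_i(j)-\delta_j]^- .
\]
Joining the explored intervals end to end gives a unit Poisson process $\Pi_k$ that counts the yield events after step $k$. With $Z_i(k,n)=\sum_{k<j\le n}\xi_i(j)$, we have the identities
\begin{align}
n-k+U_n-U_k&=\Pi_k\big(I(k,n)\big),\label{poisson}\\
\sum_i[r_i(n)-r_i(k)]&=I(k,n)+\sum_iZ_i(k,n)-N(\Lambda_n-\Lambda_k).\label{budget}
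\end{align}

Let $\cN_n(x)$ be the number of sites with $r_i(n)\le x$. Appendix~\ref{appA} proves the following preliminary bounds.

\begin{lemma}\label{steady}
The Markov chain $(r,U)$ converges to a steady state in which it returns infinitely often to $(0,1)$. There is a constant $K$ such that, in this state,
\begin{equation}
\Pr\big[\Lambda_{k+m}-\Lambda_k<m/8N\big]\le Ce^{-m/C}\quad(m\ge KN),\qquad \Pr(r_i>t)\le Ce^{-t/C}.
\label{apriori}
\end{equation}
Moreover, w.o.p.,
\begin{equation}
\cN_n(x)\gtrsim N(x+a)^\theta\qquad\text{for all }0\le x\le1 .
\label{lowcount}
\end{equation}
\end{lemma}

We extend the stationary chain to all integer $n$. Avalanche averages are step averages conditioned on step $0$ being a loading step. This event has probability $1/\langle S\rangle$, which is $\gtrsim1/N$ by Eq.~(\ref{apriori}). Events that hold w.o.p.\ therefore still do so after the conditioning. Applying the law of large numbers to Eqs.~(\ref{poisson}) and (\ref{budget}), along the returns to $(0,1)$, gives $N(\Lambda_n-\Lambda_0)/n\to1$. This is the usual stress balance
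\begin{equation}
N\xm=\langle S\rangle .
\label{balance}
\end{equation}

\subsection{Origin of the crossover scale}

Iterating Eq.~(\ref{lindley}) gives $r_i(n)=\sup_{m\ge0}[Z_i(n-m,n)-\Lambda_n+\Lambda_{n-m}]$. The sites interact only through the load. If the load advanced uniformly, the $r_i$ would be the independent variables
\begin{equation}
M_i(n)=\sup_{m\ge0}\,[Z_i(n-m,n)-m/N].
\end{equation}
Let $M$ have their common law, and put $y_n=\E M-N^{-1}\sum_ir_i(n)$. Up to the contribution of the $e_i$, this is the fluctuation of the macroscopic stress. The main estimate, proved in Appendix~\ref{appB}, bounds the departure from uniform loading.

\begin{proposition}\label{rigid}
Let $W=\lceil N\ln^3N\rceil$. Then $|y_n|\prec h$ and $\max_{m\le W}|\Lambda_n-\Lambda_{n-m}-m/N|\prec h$.
\end{proposition}

The scale $h$ has a simple heuristic origin. In $m$ steps a site moves by about $(m/N)^{1/\mu}$, and at that distance from threshold the pseudogap has height $(m/N)^{1/2}$. An excess load $\delta$ thus causes about $\delta\sqrt{Nm}$ extra STs. These outweigh the random fluctuation $\sqrt m$ once $\delta$ exceeds $N^{-1/2}$, and the avalanche then runs on without further loading.

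Proposition~\ref{rigid} gives
\begin{equation}
S\prec N^{1/2},\qquad \delta_n\prec h,\qquad |r_i(n)-M_i(n)|\prec h .
\label{conseq}
\end{equation}
For the last bound, note that w.o.p.\ all terms with $m>W$ in both suprema are negative, by Eqs.~(\ref{apriori}) and (\ref{tail}). Since $\Pr(M\le x)\lesssim(x+a)^\theta$ (Lemma~\ref{walk}), binomial concentration then shows that, w.o.p.,
\begin{equation}
\cN_n(x)\lesssim N(x+N^\epsilon h)^\theta .
\label{upcount}
\end{equation}

\subsection{The weakest site}

Let $r_i'$ be the values just before the load of step $0$ is applied. Given these values, $\Prob(x_{\min}>t)=\exp[-\sum_i(t-r_i')^+]$. Thus $\mathcal E=\sum_i(x_{\min}-r_i')^+$ is a unit exponential. Every site that contributes to this sum has $r_i(0)=0$, so
\begin{equation}
\mathcal E\le x_{\min}\,\cN_0(0).
\label{expo}
\end{equation}
Equation~(\ref{upcount}) gives $\cN_0(0)\prec N^{1-\mu/4}$. With Eq.~(\ref{balance}) we obtain
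\begin{equation}
\langle S\rangle=N\xm\ge N^{\mu/4-o(1)} .
\label{lowS}
\end{equation}

\section{Influence of the largest avalanches}

\subsection{Avalanches in a random walk picture}

An avalanche is an excursion of $U$ away from zero \cite{Jagla}. The loading history disturbs the residual stresses by at most about $h$. The kicks need $Nh^\mu=S_*$ steps to move a site that far, and on shorter times $U$ is nearly unbiased. Appendix~\ref{appC} turns this observation into a proof of the following statement.

\begin{proposition}\label{precursor}
For every $\epsilon>0$, $\Prob(S\ge s)\asymp s^{-1/2}$ on $1\le s\le N^{-\epsilon}S_*$.
\end{proposition}

Stress balance now determines the rest of the distribution. By monotonicity, $\Prob(S\ge s)\le\min(s,S_*)^{-1/2}N^{o(1)}$ for all $s$. Sizes above $N^{1/2+\epsilon}$ contribute negligibly to every moment, by Eqs.~(\ref{apriori}) and (\ref{conseq}). Since $S_*<N^{1/2}$,
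\[
\langle S\rangle=\sum_{s\ge1}\Prob(S\ge s)\le N^{1/2+o(1)}S_*^{-1/2}=N^{\mu/4+o(1)},
\]
which matches Eq.~(\ref{lowS}).

Next let $S_*\le s\le N^{1/2-\epsilon}$. The terms of the sum up to $s$ add to at most $N^{\mu/4-\epsilon+o(1)}$. The later terms must therefore supply Eq.~(\ref{lowS}), so that $N^{1/2+o(1)}\Prob(S\ge s)\ge N^{\mu/4-o(1)}$. This proves Eq.~(\ref{flat}). Summing $s^{q-1}\Prob(S\ge s)$ gives, for each $q>0$,
\begin{equation}
\langle S^q\rangle=N^{\max\{0,\,(q-1)/2+\mu/4\}+o(1)} .
\label{moments}
\end{equation}
Parts (iii) and (iv) of the theorem follow.

\subsection{Origin of the plateau}

Let $\cN'(x)$ count the sites with $r_i'\le x$. Because $x_i=r_i'+e_i$ at the end of an avalanche,
\begin{equation}
e^{-x}\langle\cN'(x)\rangle\le NP(x)\le\langle\cN'(x)\rangle .
\label{dens}
\end{equation}
We have $\cN_0(x-\delta_0)\le\cN'(x)\le\cN_0(x)$. Equations~(\ref{lowcount}), (\ref{conseq}) and (\ref{upcount}) therefore give the upper bound in (i), and also the lower bound for $x\ge N^\epsilon h$. As $\cN'$ is nondecreasing, it remains to bound $\langle\cN'(0)\rangle$ from below.

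Equation~(\ref{expo}) and the Cauchy--Schwarz inequality give $\xm\langle\cN_0(0)\rangle\ge\langle\sqrt{\mathcal E}\rangle^2=\pi/4$. W.o.p.\ the state after step $0$ has two properties. First, $\cN_0(0)\gtrsim\sqrt N$ by Eq.~(\ref{lowcount}). Second, the next kicks trigger at most two STs on average, by Eq.~(\ref{bias}). Given such a state, Jensen's inequality shows that the avalanche ends after one step with probability at least $e^{-2}$. With probability $1-o(1)$, at least a quarter of the sites with $r_i=0$ receive a negative kick and stay at $r_i=0$. Hence
\begin{equation}
P(0)\gtrsim\frac{1}{N\xm}=N^{-\mu/4+o(1)},
\end{equation}
which completes (i).

For (ii), Eq.~(\ref{dens}) holds with $P_{\rm step}$ and $\E\cN_n(x)$, so the lower bound is Eq.~(\ref{lowcount}). For the upper bound put $H=N^\epsilon h$, and suppose that the age at step $n$ is $m$. By Eq.~(\ref{conseq}), w.o.p.\ a site with $r_i(n)\le x$ satisfies
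\[
\max_{k\le m}Z_i(n-k,n)\le x\qquad\text{and}\qquad Z_i(n-m,n)+M_i(n-m)\le x+H .
\]
For fixed $m$ these events are independent between sites. With $H=0$ they would imply $M_i(n)\le x$. The function $F(x)=\Pr(M\le x)$ is subadditive, so by Lemma~\ref{walk} their probability is at most
\[
F(x)+F(H)\Pr\Big[\max_{k\le m}Z_i(n-k,n)\le x\Big]\lesssim(x+a)^\theta\Big[1+N^\epsilon\sqrt{S_*/(m+1)}\Big].
\]
Binomial concentration gives the same bound on $\cN_n(x)/N$, w.o.p.\ for all ages $m\le KN$ at once. The age has distribution $\Prob(S>m)/\langle S\rangle$. By Eq.~(\ref{moments}), the square root therefore has mean at most
\[
2\sqrt{S_*}\,\langle S^{1/2}\rangle/\langle S\rangle=N^{(1-\mu)/4+o(1)} .
\]
Taking $\epsilon<(\mu-1)/4$ proves (ii), and with it the theorem.

A typical ST belongs to a large avalanche, during which the pseudogap reaches down to the smallest kick. A typical avalanche is small, and it sees a plateau as wide as the stress drop $S_c/N$ of a large one.

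\subsection{Scaling relations}

\begin{table}[t]
\caption{Exponents of the mean-field model with $N=L^d$. The last column lists the lattice measurements of Ref.~\cite{KRR}.\label{tab}}
\begin{tabular}{llccc}
\hline
Exponent & Definition & Exact value & $d=2$, $\mu=1.2$ & Ref.~\cite{KRR}\\
\hline
$\theta$ & $P(x)\sim x^\theta$ & $\mu/2$ & 0.6 & $0.52\pm0.05$\\
$c$ & $x_c\sim L^{-c}$ & $d/2$ & 1 & $1.15\pm0.05$\\
$p$ & $P(0)\sim L^{-p}$ & $d\mu/4$ & 0.6 & $0.61\pm0.02$\\
$\alpha$ & $\xm\sim L^{-\alpha}$ & $d(1-\mu/4)$ & 1.4 & $1.40\pm0.02$\\
$d_f$ & $S_c\sim L^{d_f}$ & $d/2$ & 1 & $0.95\pm0.1$\\
$\tau_c$ & $\langle S\rangle\sim S_c^{2-\tau_c}$ & $2-\mu/2$ & 1.4 & $1.37\pm0.05$\\
$\phi$ & ${\rm std}(N^{-1}\sum_ix_i)\sim L^{-\phi}$ & $d/2$ & 1 & $0.88\pm0.03$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} collects the exponents. The value of $\phi$ follows from $|y_n|\prec h$, the tail bound in Eq.~(\ref{apriori}), and the variance $1/N$ contributed by the $e_i$.

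The first three relations in Eq.~(\ref{krr}) hold exactly. Two further expectations of KRR are confirmed. The scales are ordered as $a\ll\xm\ll x_c$, because $1/2<1-\mu/4<1/\mu$. Also, the mean logarithmic slope of $P(x)$ between $a$ and $x_c$, which corresponds to their intermediate exponent $\tilde\theta(L)$, tends to zero. The extreme value law fails throughout the range, since
\begin{equation}
\frac{\alpha}{d}-\frac{1}{1+\theta}=\frac{\mu(2-\mu)}{4(2+\mu)}>0 .
\end{equation}
The value $\alpha=2d/3$ of Ref.~\cite{FJ21} occurs in this model only at $\mu=4/3$.

The fourth relation was derived from the ansatz of one power law with one cutoff, which Eqs.~(\ref{small}) and (\ref{flat}) exclude. Nevertheless, Eq.~(\ref{moments}) can be written as $\langle S^q\rangle=S_c^{(q+1-\tau_c)^++o(1)}$ with
\begin{equation}
\tau_c=2-\frac{\theta(d-d_f)}{d_f}=2-\frac\mu2 .
\end{equation}
Every moment thus scales as if the sizes followed a power law of exponent $\tau_c$. The actual tail corresponds to $\tau=3/2$ below $S_*$ and to $\tau=1$ above it, and $\tau_c$ is the average of these slopes on a logarithmic scale. Small avalanches with exponent close to $3/2$, followed by an excess of large ones, have been seen in particle simulations \cite{Oyama}.

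KRR measured an effective index $\mu\approx1.2$ for the noise from their largest avalanches. With this one input, our values of $p$, $\alpha$, $d_f$ and $\tau_c$ fall within their error bars, while $\theta$, $c$ and $\phi$ do not. The comparison is only indicative, since their model has spatial correlations and ours has none.

\section{Conclusion}

For L\'evy noise with $1<\mu<2$, we have derived from the dynamics of a mean-field model that the largest avalanches set the plateau of the residual stress distribution. The exponents of Table~\ref{tab} then depend only on $\mu$ and $d$. The solution also contains a second avalanche scale, $S_*=N^{1-\mu/2}$, which leaves no trace in the scaling of the moments. It could be sought in lattice models through the local slope of $\Prob(S\ge s)$.

Most of our statements determine exponents and leave room for slowly varying corrections. The proofs use exponential stress drops and independent kicks. They do not cover the marginal case $\mu=1$ or a spatially resolved Eshelby kernel.

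\appendix

\section{Methods}\label{appA}

We use standard facts on random walks and sums of independent variables \cite{Feller,Petrov}. In particular, by Bernstein's inequality, a sum of independent variables in $[0,B]$ with total mean $\nu$ equals $\nu+O_\prec(\sqrt{B\nu}+B)$. We also use Harris's inequality: decreasing events of independent variables are positively correlated.

\subsection{A single walk}

Let $Z_m$ be a sum of $m$ kicks and $\bar Z_m=\max_{0\le k\le m}Z_k$. The kicks are symmetric and bounded, with variance $\asymp1/N$. Hence $\E e^{\lambda\xi}\le e^{C\lambda^2/N}$ for $|\lambda|\le1$, and the maximal inequality gives, for fixed $v>0$,
\begin{equation}
\Pr\big[\sup\nolimits_m(Z_m-vm/N)>t\big]\le e^{-t/C}.
\label{tail}
\end{equation}
Let $g_m=0$ for $m<KN$ and $g_m=m/8N$ otherwise, where $K$ is a large fixed integer. Put $\bar M=\sup_m(Z_m-g_m)$. Note that $a^\theta\asymp N^{-1/2}$.

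\begin{lemma}\label{walk}
For $x\ge0$ and $m\ge1$,
\begin{gather}
\E\bar Z_m\lesssim(m/N)^{1/\mu},\label{mean}\\
\Pr\big(Z_k\le x+k/N\text{ for all }k\le m\big)\lesssim(x+a)^\theta\sqrt{N/\min(m,N)} .\label{surv}
\end{gather}
The function $F(x)=\Pr(M\le x)$ is subadditive and $F(x)\lesssim(x+a)^\theta$. For $x\le1$, $F(x)\ge\Pr(\bar M\le x)\gtrsim(x+a)^\theta$.
\end{lemma}

\begin{proof}
Let $\ell=(m/N)^{1/\mu}$. Kicks smaller than $\ell$ contribute $\lesssim\ell^2$ to the variance of $Z_m$, and larger ones contribute $\lesssim\ell$ to $\E|Z_m|$. L\'evy's maximal inequality gives Eq.~(\ref{mean}).

By Sparre Andersen's theorem, $q_m=\Pr(\bar Z_m\le0)\asymp(m+1)^{-1/2}$. The probabilities $q_m^*=\Pr(Z_k\le k/N\text{ for all }k\le m)$ satisfy
\[
\sum_{m\ge0}q_m^*z^m=\exp\sum_{k\ge1}\frac{z^k}{k}\Pr(Z_k\le k/N).
\]
The characteristic function of a kick obeys $|\varphi(t)|\le e^{-|t|^\mu/CN}$ for $2/b\le|t|\le1/Ca$. Esseen's inequality bounds the probability that $Z_k$ lies in an interval of length $l$ by $Cl\int_{|t|\le1/l}|\varphi|^k\,dt$. For $k\le N$, the choice $l=k/N+Ca$ gives
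\[
\Pr(0<Z_k\le k/N)\lesssim(k/N)^{1-1/\mu}+k^{-1/\mu}.
\]
Since $\mu>1$, the sum of these terms against $1/k$ is bounded. Take $z=e^{-1/m}$ with $m\le N$, so that $\sum_{k>N}z^k/k$ is bounded as well. The generating function is then $\lesssim\sqrt m$, and monotonicity gives $q_m^*\lesssim m^{-1/2}$.

Equation~(\ref{surv}) is trivial for $x>b/2$. Otherwise let $n=\lceil N(x+a)^\mu\rceil$. By symmetry and L\'evy's inequality, $\Pr(Z_n\le-x)\ge\frac14\Pr(\max_{j\le n}|\xi_j|\ge x)\gtrsim1$. By Harris's inequality, the walk stays nonpositive for $n$ steps and ends below $-x$ with probability $\gtrsim q_n$. The left side of Eq.~(\ref{surv}) is therefore $\lesssim q^*_{n+m}/q_n\le q_m^*/q_n$, which proves it.

The case $m=N$ bounds $F$. Stopping $Z_m-m/N$ when it first exceeds $x$ shows that $\Pr(x<M\le x+x')\le F(x')$, which is subadditivity.

For the lower bound, let $\nu_n$ count the $k\le n$ with $Z_k=\bar Z_k$. Time reversal gives $\E\nu_n=\sum_{k\le n}q_k\asymp\sqrt{n+1}$, and the Markov property gives $\E\nu_n^2\le2(\E\nu_n)^2$. Take $n=\lfloor Nx^\mu/C\rfloor$, with $C$ so large that $\Pr(\bar Z_n>x)\le1/8$ by Eq.~(\ref{mean}). The Cauchy--Schwarz inequality gives $\E[\nu_n;\bar Z_n\le x]\ge\E\nu_n/2$. Splitting the walk at its maximum,
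\[
\Pr(\bar Z_{KN}\le x)\ge q_{KN}\,\E[\nu_n;\bar Z_n\le x]\gtrsim(x+a)^\theta .
\]
For large $K$, Eq.~(\ref{tail}) with $v=1/16$ shows that $Z_m\le m/8N$ for all $m\ge KN$ with probability at least $1/2$. Harris's inequality finishes the proof.
\end{proof}

Without load, a site that starts at $r$ advances its running maximum in $m$ steps by an amount distributed as $(\bar Z_m-r)^+$. The next lemma shows how a shift of the starting point changes this amount.

\begin{lemma}\label{flux}
Let $H\ge a$ and $1\le m\le N\min(H,1)$, and let $M$ be independent of $Z$. Then
\begin{equation}
\Big|N\,\E\big(\bar Z_m-(M\pm H)^+\big)^+-m\Big|\lesssim N\min\big\{H(m/N)^{1/2},\,H^\theta(m/N)^{1/\mu}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The law of $M$ is stationary under $r\to(r+\xi-1/N)^+$. The mean amount of reflection in $m$ steps must cancel the drift, so $\E[\max_{k\le m}(Z_k+k/N)-M]^+=m/N$. Put $D=\bar Z_m+m/N$. This integrand and the two in the lemma all lie between $(\bar Z_m-M-H)^+$ and $(D-(M-H)^+)^+$. These two bounds differ by at most $\min(D,3H)$, and both vanish unless $M\le D+H$. By Lemma~\ref{walk}, their mean difference is
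\[
\lesssim\E\big[\min(D,H)\max(D,H)^\theta\big]=\E\min(HD^\theta,H^\theta D).
\]
Now use $\E D\lesssim(m/N)^{1/\mu}$ and Jensen's inequality.
\end{proof}

\subsection{The steady state: proof of Lemma~\ref{steady}}

Start the chain at $(0,1)$ and count the initial time as a loading step. For any $k$ and $m$,
\[
I(k,k+m)\le N(\Lambda_{k+m}-\Lambda_k)+\sum_iD_i,\qquad D_i=\max_{0\le j\le m}[-Z_i(k,k+j)].
\]
Doob's inequality gives $\E e^{\lambda D_i}\le4e^{C\lambda^2m/N}$. Hence $\Pr(\sum_iD_i>m/4)\le e^{-m/C}$ for $m\ge KN/2$, if $K$ is large. If $k$ is a loading step, Eq.~(\ref{poisson}) gives $\Pi_k(I)\ge m$, whereas $\Pr[\Pi_k(m/2)\ge m]\le e^{-m/C}$. Thus
\begin{equation}
\Pr\big[k\text{ is a loading step},\ \Lambda_{k+m}-\Lambda_k<m/4N\big]\le2e^{-m/C}.
\label{fromload}
\end{equation}

Now take any $k$ and $m\ge KN$. If $[k,k+m/2]$ contains a loading step, apply Eq.~(\ref{fromload}) from that step to $k+m$. If it does not, apply it from the last earlier loading step to $k+\lfloor m/2\rfloor$. Summing over the possible steps gives the first bound in Eq.~(\ref{apriori}), uniformly in time.

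For $t\ge K$ it follows that $\Lambda_n-\Lambda_{n-m}\ge m/8N-t/8$ for all $m$, except with probability $Ce^{-Nt/C}$. Together with Eq.~(\ref{tail}), this gives the second bound. Also, $U_n$ is at most the number of steps to the next load. The laws of $(r,U)$ are therefore tight at fixed $N$.

From a bounded set of states, a fixed number of steps in which every kick is negative and no kick causes yielding leads to $(0,1)$. This has probability bounded below, and such a step also maps $(0,1)$ to itself. So $(0,1)$ is a positive recurrent aperiodic atom. The renewal theorem gives convergence in total variation, and the bounds pass to the limit.

Finally, w.o.p.\ $\Lambda_n-\Lambda_{n-m}\ge g_m$ for all $m$. The $r_i(n)$ are then bounded by independent copies of $\bar M$. Lemma~\ref{walk} and binomial concentration give Eq.~(\ref{lowcount}) at $x=0,a,2a,4a,\dots$, and monotonicity gives it for all $x\le1$. \qed

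\section{Finite size scaling of the load}\label{appB}

We prove Proposition~\ref{rigid} by comparing two optimal stopping problems. The link between such problems and a boundary that produces a prescribed flux is known from the inverse first-passage problem \cite{EJ}. Here it is applied to the random empirical distribution of the sites.

Put $X_i(n)=\Lambda_n+r_i(n)$, $G_n=N^{-1}\sum_iX_i(n)$ and $V_n=NG_n-n$. Then
\begin{equation}
\Lambda_n-\Lambda_{n-m}-\frac mN=y_n-y_{n-m}+\frac{V_n-V_{n-m}}{N}.
\label{ident}
\end{equation}
By Lemma~\ref{steady}, $|y_n|\prec1$, and w.o.p.\ both $U_n$ and the age are at most $KN$. In Eqs.~(\ref{poisson}) and (\ref{budget}) we have $|\Pi_k(I)-I|\prec\sqrt{\Pi_k(I)+1}$ and $|\sum_iZ_i(n-m,n)|\prec\sqrt m$. Hence, for $m\le W$,
\begin{equation}
\big|V_n-V_{n-m}-(U_n-U_{n-m})\big|\le\tfrac12|U_n-U_{n-m}|+O_\prec(\sqrt m).
\label{VU}
\end{equation}

\subsection{Comparison with uniform loading}

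Fix $n$ and choose the origin $\Lambda_{n-W}=0$. Let $\Gamma_j(z)=N^{-1}\sum_i(X_i(j)-z)^+$. Let $\sZ$ be an auxiliary copy of the walk $Z$, independent of the system, and let $\sE$ average over $\sZ$ only. Since $X_i(j)=\max\{X_i(j-1)+\xi_i(j),\Lambda_j\}$,
\begin{align}
\Gamma_j(z)&\ge G_j-z, &&\text{with equality for }z\le\Lambda_j,\label{ob1}\\
\Gamma_j(z)&\ge\sE\,\Gamma_{j-1}(z+\sZ_1)+\eta_j(z), &&\text{with equality for }z\ge\Lambda_j.\label{ob2}
\end{align}
Here $\eta_j(z)$ is $N^{-1}\sum_i(X_i(j-1)+\xi_i(j)-z)^+$ minus its mean given the past.

The reference system has the uniform load $\lambda_j=G_n-\E M-(n-j)/N$, so that $y_n=\Lambda_n-\lambda_n$. The function $\Gamma_j^*(z)=\E_M(\lambda_j+M-z)^+$, averaged over $M$ only, satisfies Eqs.~(\ref{ob1}) and (\ref{ob2}) with $\eta=0$, boundary $\lambda_j$ and mean $G_j^*=\lambda_j+\E M$. Note that $G_j-G_j^*=(V_j-V_n)/N$.

We need to bound the noise $\eta$ up to stopping times that depend on the system. For fixed $z$ and a fixed path $\sZ$, the sum $\sum_{k<m}\eta_{n-k}(z+\sZ_k)$, read forward in time, consists of $Nm$ martingale differences. Each is at most $2b/N$ in size and has conditional variance $\lesssim N^{-3}$. Freedman's inequality \cite{Freedman} shows that the sum is $O_\prec(\sqrt m/N)$, with a failure probability that is uniform in $z$ and in the path.

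By Fubini's theorem and Markov's inequality, w.o.p.\ the paths that violate this bound for some $m\le W$ have negligible weight. They contribute negligibly, because $|\eta_j|\le2b$. As $\eta_j$ is 1-Lipschitz, a grid extends the conclusion to all $|z|\le N$. Thus, simultaneously for all such $z$ and all random times $1\le T\le W$,
\begin{equation}
\Big|\sE\sum_{k<T}\eta_{n-k}(z+\sZ_k)\Big|\prec\frac{\sE\sqrt T}{N}.
\label{noise}
\end{equation}

Take $z=\max(\Lambda_n,\lambda_n)$, which satisfies $0\le z\le G_n\prec1$. Let $T$ be the first $k$ with $z+\sZ_k\le\Lambda_{n-k}$, and let $T^*$ be the first $k$ with $z+\sZ_k\le\lambda_{n-k}$. Both are capped at $W$. By Eq.~(\ref{ob2}),
\[
\Gamma_{n-m}(z+\sZ_m)+\sum_{k<m}\eta_{n-k}(z+\sZ_k)
\]
is a supermartingale in $m$ under $\sE$, and a martingale up to $T$. The same holds for $\Gamma^*_{n-m}(z+\sZ_m)$ with $T^*$.

Paths that reach the cap leave the terms $\sE\,\Gamma_{n-W}(z+\sZ_W)$ and $\sE\,\Gamma^*_{n-W}(z+\sZ_W)$. By Lemma~\ref{steady}, w.o.p.\ $z$ exceeds $\lambda_{n-W}$ and every $X_i(n-W)$ by at least $\frac1{10}\ln^3N$. Exponential moments then make both terms negligible.

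If $y_n>0$, stop both processes at $T^*$ and use Eq.~(\ref{ob1}) at both ends. If $y_n<0$, do the same at $T$. With Eq.~(\ref{noise}), this gives respectively
\begin{align}
N\,\E_M(y_n-M)^+&\le\sE[V_n-V_{n-T^*};\,T^*<W]+O_\prec(\sE\sqrt{T^*}),\label{cmp1}\\
\sum_i\big(y_n^--r_i(n)\big)^+&\le\sE[V_{n-T}-V_n;\,T<W]+O_\prec(\sE\sqrt{T}).\label{cmp2}
\end{align}

\subsection{Upper bound on the stress}

Let $n$ be a loading step with $y_n>0$. Then $U_n=1$ is minimal, so Eq.~(\ref{VU}) gives $V_n-V_{n-m}\prec\sqrt m$. Summing Eq.~(\ref{surv}) against $m^{-1/2}$ gives $\sE\sqrt{T^*}\prec\sqrt N(y_n+a)^\theta$. The left side of Eq.~(\ref{cmp1}) is at least $\frac12Ny_nF(y_n/2)\gtrsim Ny_n^{1+\theta}$, since $y_n\le\E M\le C$. So $y_n^{1+\theta}\prec h(y_n+a)^\theta$, and $y_n\prec h$.

For a general step of age $m$, apply Eqs.~(\ref{ident}) and (\ref{VU}) back to the last loading step. This gives
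\begin{equation}
y_n+\frac mN+\frac{U_n-1}{2N}\prec h .
\label{upper}
\end{equation}

\subsection{Lower bound on the stress}

Suppose that $|y_n|\prec H$ for a deterministic $H\in[h,1]$, and put $\rho=h/H$. We show that then $|y_n|\prec H\rho^{1/10}$.

Equation~(\ref{upper}) gives $U_n\prec NH$. Equations~(\ref{ident}) and (\ref{VU}), and the argument for Eq.~(\ref{conseq}), then give
\begin{equation}
\max_{m\le W}|\Lambda_n-\Lambda_{n-m}-m/N|\prec H,\qquad|r_i(n)-M_i(n)|\prec H .
\label{boot}
\end{equation}
By Eq.~(\ref{surv}), $\sE\sqrt T\prec\sqrt NH^\theta$. By Eq.~(\ref{lowcount}), the left side of Eq.~(\ref{cmp2}) is $\gtrsim Ny_n^-\min(y_n^-,1)^\theta$. Using Eq.~(\ref{VU}) and $y_n^-\prec1$, we find
\begin{equation}
(y_n^-)^{1+\theta}\prec\kappa_nhH^\theta,\qquad\kappa_n=1+\max_{1\le m\le W}\frac{(U_{n-m}-U_n)^+}{\sqrt m}.
\label{kappa}
\end{equation}
We apply this at two steps chosen to make $\kappa_n$ small.

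\emph{First choice.} Let $n$ maximize $U_n+n/W$ over $-N^3\le n\le0$. Then $U_0\le U_n$, and w.o.p.\ $|n|\le KNW$, so that $\kappa_n\le2$. Since $1+\theta<2$, Eq.~(\ref{kappa}) gives $y_n^-\prec H\rho^{1/2}$. By Eq.~(\ref{upper}), the age at this step obeys $m\prec NH\rho^{1/2}$. No load has been applied since step $k=n-m$, so by Eq.~(\ref{boot}), w.o.p.,
\[
I(k,n)\le\sum_i\Big(\max_{j\le m}[-Z_i(k,k+j)]-\big(M_i(k)-N^\epsilon H\big)^+\Big)^+ .
\]
For each fixed $k$ and $m$ the summands are independent and $\prec1$. Lemma~\ref{flux} bounds their total mean by $m+CN^{1+\epsilon}H\sqrt{m/N}$. Bernstein's inequality and Eq.~(\ref{poisson}) give $U_n\prec NH\sqrt{m/N}+\sqrt m+1$. Therefore
\begin{equation}
U_0\prec\bar U\equiv NH^{3/2}\rho^{1/4}.
\end{equation}
By stationarity this bound holds at every step.

\emph{Second choice.} Put $\ell=\lceil NH\rho^{1/10}\rceil$, and let $n$ maximize $U_n+N^\epsilon\bar Un/\ell$ over the same range. W.o.p.\ $|n|\le\ell$, and $U_{n-m}-U_n\le N^\epsilon\bar U\min(1,m/\ell)$ for $m\le W$. Hence
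\[
\kappa_nh\le h+N^\epsilon h\bar U/\sqrt\ell\le2N^\epsilon H\rho^{1/5},
\]
and Eq.~(\ref{kappa}) gives $y_n^-\prec N^\epsilon H\rho^{1/10}$. The load never decreases, so Eqs.~(\ref{ident}) and (\ref{VU}) give $y_n-y_0\prec(\ell+\bar U)/N\prec H\rho^{1/10}$. As $\epsilon$ is arbitrary, $y_0^-\prec H\rho^{1/10}$. Equation~(\ref{upper}) bounds $y_0^+$.

We have shown that $|y_n|\prec H$ implies $|y_n|\prec H^{9/10}h^{1/10}$. Starting from $H=1$, any fixed number $j$ of iterations gives $|y_n|\prec h^{1-(9/10)^j}$. Hence $|y_n|\prec h$, and Eq.~(\ref{boot}) with $H=h$ completes the proof of Proposition~\ref{rigid}. \qed

\section{Size distribution of small avalanches}\label{appC}

We prove Proposition~\ref{precursor}. Given the kicks of step $m$, the number of STs they trigger is Poisson with mean $\sum_i[r_i(m-1)+\xi_i(m)]^-$. Given only the past, its mean is
\[
1+\omega_m=\sum_iJ\big(r_i(m-1)\big),\qquad J(r)=\E(r+\xi)^-,
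\]
and its variance is at most $(1+b)(1+\omega_m)$. The function $J$ is nonincreasing and $J(0)\lesssim a$. Put $\Omega_m=\sum_{k=1}^m\omega_k$ and $\gamma=1/\mu-1/2\in(0,1/2)$.

\subsection{The accumulated bias}

We first work without conditioning on step $0$. By Eq.~(\ref{conseq}), w.o.p.\ $r_i(0)$ lies between the two values $(M_i(0)\pm N^\epsilon h)^+$. Evolve these two configurations with the actual kicks and no load. They enclose the true configuration until the next load, and each consists of independent sites.

Let $m\le S_*$. For either configuration, the analogue of $m+\Omega_m$ is a sum of $N$ independent terms in $[0,Cma]$. By Lemma~\ref{flux}, its mean differs from $m$ by at most
\[
CN^{1+\epsilon}h^\theta(m/N)^{1/\mu}=CN^\epsilon\sqrt m\,(m/S_*)^\gamma .
\]
For small $\epsilon$ the mean is thus $\lesssim m$, and the fluctuation is $O_\prec(m\sqrt a)$. Since $aS_*\le1$, we have $m\sqrt a\le\sqrt m\,(m/S_*)^\gamma$. It follows that
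\begin{equation}
|\Omega_m|\prec\sqrt m\,(m/S_*)^\gamma\quad\text{for }m\le\min(S,S_*),\qquad|\omega_m|\prec S_*^{-\gamma}.
\label{bias}
\end{equation}
The second bound is the case $m=1$, applied at every step. Both bounds survive the conditioning on a load at step $0$, which we now impose.

\subsection{Survival probability}

Put $s_0=\lfloor N^{-\epsilon}S_*\rfloor$, $\beta=N^{-\epsilon\gamma/2}$ and $B_m=\beta\sqrt m\,(m/s_0)^\gamma$. By concavity, $\beta_m=B_m-B_{m-1}\le B_m/m$, so
\begin{equation}
\sum_{m\le s_0}\beta_m\,m^{-1/2}\lesssim\beta\to0 .
\label{summable}
\end{equation}
Let $Q_m$ be the counter in step $m$ before any load, with $Q_0=1$. Then $S$ is the first zero of $Q$. Let $\sigma$ be the first $m\ge0$ at which $Q_m=0$, or $m=s_0$, or $|\Omega_{m+1}|>B_{m+1}$, or $|\omega_{m+1}|>1/4$. This is a stopping time, and $\sigma=\min(S,s_0)$ w.o.p.\ by Eq.~(\ref{bias}). Write $p_m=\Prob(\sigma\ge m)$.

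Let $Y_m=Q_m-\Omega_m+B_m$, and freeze both $Y$ and $Q$ at $\sigma$. Then $Y\ge Q\ge0$. For $m\le\sigma$, the $m$th increment of $Y$ has conditional mean $\beta_m$ and bounded variance. With conditional probability at least $e^{-2}$ no ST is triggered, and the increment is then at most $-1/2$. With $R=1+\sum_{m\le s_0}\beta_mp_m$, we have
\[
\langle Y_m\rangle\le R,\qquad\langle Q_m\rangle\ge2-R .
\]

Fix $m\le s_0$. Let $f(u)=u-u^2/(2\sqrt m)$ on $[0,\sqrt m]$, and let $f$ be constant beyond. This function is concave, with $f\ge0$ and $0\le f'\le1$. For $k\le\sigma$, the conditional mean of $f(Y_k)-f(Y_{k-1})$ is at most $\beta_k$. When $Y_{k-1}\le\sqrt m$, it is at most $\beta_k-e^{-2}/(8\sqrt m)$. Summing over $k$ gives
\[
\sum_{k\le m}\Prob\big(\sigma\ge k,\ Y_{k-1}\le\sqrt m\big)\lesssim R\sqrt m .
\]
Markov's inequality gives $\Prob(Y_{k-1}>\sqrt m)\le R/\sqrt m$. Hence $mp_m\le\sum_{k\le m}p_k\lesssim R\sqrt m$. Inserting this into the definition of $R$ and using Eq.~(\ref{summable}) gives $R\le1+C\beta R$. So $R=1+o(1)$ and $p_m\lesssim m^{-1/2}$.

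For the lower bound, $\langle Q_m\rangle\ge1/2$ and
\[
\langle Q_m^2\rangle\le\langle Y_m^2\rangle\le1+\sum_{k\le m}(Cp_k+2R\beta_k)\lesssim\sqrt m .
\]
The Cauchy--Schwarz inequality gives $\Prob(Q_m>0)\gtrsim m^{-1/2}$. Up to negligible errors, $p_m=\Prob(S\ge m)$ and $\Prob(Q_m>0)=\Prob(S>m)$. This proves Proposition~\ref{precursor}. \qed

\end{document}
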